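\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Maximal symmetry: a short proof]{A short proof of maximal symmetry for unimodular solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jablonski proved that every simply-connected, unimodular solvable Lie group carries a left-invariant metric whose isometry group contains a conjugate of the isometry group of any other left-invariant metric. We give a short proof which uses only classical facts on Lie groups and algebraic groups. It needs neither the Gordon--Wilson theory of isometry groups of solvmanifolds nor any result on modifications.
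\end{abstract}

\maketitle

\section{Introduction}

The left-invariant metrics on a Lie group can have very different isometry groups. It is natural to ask whether one of these groups contains all the others, once we allow a change of coordinates.

\begin{defin}
A left-invariant metric $g_0$ on a Lie group $R$ is maximally symmetric if for every left-invariant metric $g$ there is $\phi\in\Diff(R)$ such that
$$\Isom(R,g)\subset \Isom(R,\phi^*g_0)=\phi^{-1}\Isom(R,g_0)\,\phi .$$
If such a metric exists, $R$ is called a maximal symmetry space.
\end{defin}

This is the definition of \cite{Jab19}. A stricter version, in which $\phi$ must be an automorphism, was introduced by Gordon and Jablonski \cite{GJ19}. They showed that it is satisfied by Einstein metrics on simply-connected solvable groups. They also deduced from the work of Gordon and Wilson \cite{GW88} that it is satisfied by some metric on each simply-connected, unimodular, completely solvable group. Infinitesimal versions are studied in \cite{GJ21}.

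Our subject is the following theorem, in which the isometry groups are the full, possibly disconnected, ones.

\begin{thm}[Jablonski \cite{Jab19}]\label{thm:main}
Every simply-connected, unimodular solvable Lie group $R$ is a maximal symmetry space.
\end{thm}

The proof in \cite{Jab19} has two substantial parts. First, it uses the structure theory of \cite{GW88} to pass from a metric on $R$, through standard modifications and a change of metric, to a transitive completely solvable group $S$. Second, it shows that $S$ is essentially independent of the metric, by proving that modifications of completely solvable algebras are normal. The group $S$ is now called the real shadow of $R$. It is an analogue of the nilshadow of Auslander and Green \cite{AG66} and was constructed earlier by Cornulier \cite{Cor08}. Cowling, Kivioja, Le Donne, Nicolussi Golo and Ottazzi \cite{CKLNO} give a systematic account of it and of its uniqueness, valid also for non-Riemannian distances; see also \cite[Section 2]{GJ21}.

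Our strategy is to work in the opposite order. Before choosing any metric, we write down simply transitive groups $S_T\subset\Diff(R)$, indexed by the maximal compact subgroups $T$ of the Zariski closure of $\Ad(R)$. These are visibly conjugate, so there is no uniqueness theorem to prove. The theorem then reduces to one statement, see Proposition \ref{prop:key}.

\begin{prop*}
The isometry group of any left-invariant metric on $R$ normalizes one of the groups $S_T$.
\end{prop*}

To prove it, we project the Zariski closure of $\Ad(\Isom(R,g))$ onto a maximal compact subgroup and exhibit $S_T$ as a kernel. We also recover the refinement in \cite{Jab19} that $\phi$ can be taken to be a product of an automorphism of $R$ and an automorphism of $S$.

Several ingredients are borrowed. Removing the compact part of the adjoint action is the idea behind the shadows of \cite{AG66,Cor08,Jab19}. Lemma \ref{lem:split} is a standard consequence of Mostow's theorems, and Lemma \ref{lem:isom} also follows from \cite{GW88}; we prove both. The final appeal to conjugacy of maximal compact subgroups of $\Aut(S)$ is the one made in \cite{GJ19,Jab19}. Our contribution is the direct proof of the proposition, which replaces both parts of the original argument.

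\section{Preliminaries}

Lie algebras are denoted by the corresponding gothic letters, and $H_0$ is the identity component of a Lie group $H$. An algebraic group is a Zariski closed subgroup of $\GL(V)$, for a finite-dimensional real vector space $V$; it has finitely many components. Besides elementary Lie theory, we use the following classical facts.

\begin{enumerate}
\item[(A)] In a Lie group with finitely many components, each compact subgroup lies in a maximal one, and the maximal compact subgroups are conjugate. A simply-connected solvable Lie group has no non-trivial compact subgroup \cite{Hoc65}.

\item[(B)] If $H\subset\GL(V)$ is a Lie subgroup with finitely many components and $B$ is its Zariski closure, then $[\mathfrak b,\mathfrak b]=[\mathfrak h,\mathfrak h]$ \cite[7.9]{Bor91}.

\item[(C)] An algebraic group is a semidirect product $U\rtimes F$, with $U$ connected unipotent and $F$ reductive. For a suitable inner product on $V$, the group $F$ is stable under transposition and has the polar decomposition $F=\exp(\mathfrak p)K$, where $K=F\cap O(V)$ and $\mathfrak p$ is the set of symmetric elements of $\mathfrak f$ \cite{Mos55,Mos56}.

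\item[(D)] A semialgebraic set has the same dimension as its Zariski closure \cite[2.8]{BCR98}.

\item[(E)] Let $R$ be a closed subgroup of a connected Lie group $H$. If $R$ is unimodular, then $H/R$ carries a non-zero Radon measure which each element of $H$ multiplies by a constant \cite[Appendix B]{BHV08}. If $R$ is solvable and $H/R$ carries a non-zero finite invariant measure, then $H$ is amenable, that is, compact modulo its radical \cite[Section 4.1]{Zim84}.
\end{enumerate}

\subsection{Splitting off the compact part}
For an algebraic group $B$, let $B^+$ be the set of elements of $B_0$ whose eigenvalues are all real and positive.

\begin{lemma}\label{lem:split}
Let $H\subset \GL(V)$ be a Lie subgroup with finitely many components such that $\mathfrak h$ is compact modulo its radical (for instance, solvable). Let $B$ be the Zariski closure of $H$. Then $B^+$ is a closed, connected, normal subgroup of $B$, and $B=B^+\rtimes K$ for every maximal compact subgroup $K$.
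\end{lemma}

\begin{proof}
Write $B=U\rtimes F$ and $F=\exp(\mathfrak p)K$ as in (C). The reductive algebra $\mathfrak f$ is the direct sum of its center and $[\mathfrak f,\mathfrak f]$, and both are stable under transposition. By (B), the semisimple algebra $[\mathfrak f,\mathfrak f]$ lies in $\mathfrak h$. It is therefore compact and contains no non-zero symmetric element. So $\mathfrak p$ is central in $\mathfrak f$. It follows that $D=U\exp(\mathfrak p)$ is a closed, connected, normal subgroup and that $B=D\rtimes K$.

Write an element of $B_0$ as $upk$, with $u\in U$, $p\in\exp(\mathfrak p)$ and $k\in K_0$. It has the same eigenvalues as $pk$, because $U$ acts trivially on the composition factors of the $B$-module $V$. Since $k$ is orthogonal and commutes with the positive definite $p$, these eigenvalues are all positive exactly when $k=1$. Hence $D=B^+$. This group has no non-trivial compact subgroup, so $K$ is maximal compact. The other maximal compact subgroups are conjugate to $K$.
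\end{proof}

We write $\pi_K:B\to K$ for the resulting projection. It is a homomorphism.

\subsection{Isometry groups}
From now on, $R$ is a simply-connected, unimodular solvable Lie group. We regard $R$, acting by left translations, and $\Aut(R)=\Aut(\mathfrak r)$ as subgroups of $\Diff(R)$.

Given a left-invariant metric $g$, let $G=\Isom(R,g)$ and let $L$ be the stabilizer of $e$. By the Myers--Steenrod theorem, $G$ is a Lie group and $L$ is compact. Multiplication $R\times L\to G$ is a diffeomorphism, so $R$ is closed and cocompact in $G$, and $G$ has finitely many components. The next lemma is the only place where unimodularity is used.

\begin{lemma}\label{lem:isom}
Let $Q$ be the radical of $G_0$. Then $\mathfrak g/\mathfrak q$ is compact and $G=QL$.
\end{lemma}

\begin{proof}
As $G_0/R$ is compact, the measure on it provided by (E) is finite. Comparing total masses shows that it is invariant. By (E) again, $G_0/Q$ is compact. So the Levi subgroups of $G_0$ are compact, by Weyl's theorem.

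A compact subgroup containing $L$ meets $R$ trivially, by (A), and hence equals $L$. Thus $L$ is maximal compact in $G$ and contains a Levi subgroup of $G_0$. This gives $G_0\subset QL$, and so $G=G_0L=QL$.
\end{proof}

\section{Constructing the groups $S_T$ and the metric $g_0$}\label{sec:construct}

Let $A_R\subset\Aut(R)$ be the Zariski closure of $\Ad_{\mathfrak r}(R)$, and let $T$ be a maximal compact subgroup of $A_R$. Using Lemma \ref{lem:split}, put
$$\theta_T(x)=\pi_T(\Ad_{\mathfrak r}x)\in T,\qquad S_T=\{\,x\circ\theta_T(x)^{-1} \mid x\in R\,\}\subset\Diff(R).$$
The set $S_T$ is the kernel of the homomorphism $R\rtimes T\to T$, $x\circ t\mapsto\pi_T(\Ad_{\mathfrak r}(x)\,t)$. It is therefore a Lie group, and $R\rtimes T=S_T\rtimes T$.

Since $x\circ\theta_T(x)^{-1}$ sends $e$ to $x$, the orbit map at $e$ is a diffeomorphism $S_T\to R$. In particular, $S_T$ is simply-connected. The orbit map identifies $\Aut(S_T)$ with the group of diffeomorphisms of $R$ which fix $e$ and normalize $S_T$. By taking differentials at $e$, this is an algebraic subgroup of $\GL(T_eR)$. It contains $T$.

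For $a\in A_R$, conjugation by $a$ preserves $A_R^+$ and carries $\Ad_{\mathfrak r}x$ to $\Ad_{\mathfrak r}a(x)$. Hence $\theta_{aTa^{-1}}(a(x))=a\,\theta_T(x)\,a^{-1}$, and
\begin{equation}\label{eq:conj}
aS_Ta^{-1}=S_{aTa^{-1}} .
\end{equation}

Now fix $T$ and write $S=S_T$. Choose a maximal compact subgroup $C$ of $\Aut(S)$ containing $T$, and a $C$-invariant inner product on $T_eR$. Let $g_0$ be its extension to an $S$-invariant metric. Then
\begin{equation}\label{eq:model}
R\subset S\rtimes T\subset S\rtimes C\subset\Isom(R,g_0),
\end{equation}
so $g_0$ is a left-invariant metric on $R$. We will show that it is maximally symmetric.

\section{Proof of the main result}

\begin{prop}\label{prop:key}
For every left-invariant metric $g$ on $R$, there are a maximal compact subgroup $T'$ of $A_R$ and a compact subgroup $C'$ of $\Aut(S_{T'})$ such that
$$\Isom(R,g)\subset S_{T'}\rtimes C'.$$
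\end{prop}

We first explain why this suffices.

\subsection{Proof of Theorem \ref{thm:main}}
Given $g$, take $T'$ and $C'$ as in the proposition. By (A) and \eqref{eq:conj}, some $a\in A_R\subset\Aut(R)$ conjugates $S_{T'}$ to $S$. Then $aC'a^{-1}$ is a compact subgroup of $\Aut(S)$, so some $b\in\Aut(S)$ conjugates it into $C$. With $\phi=b\circ a$, we obtain from \eqref{eq:model} that
$$\phi\,\Isom(R,g)\,\phi^{-1}\subset S\rtimes C\subset\Isom(R,g_0).\eqno\qed$$

\subsection{Proof of Proposition \ref{prop:key}}
Let $G$, $L$ and $Q$ be as in Lemma \ref{lem:isom}, and write $\Ad=\Ad_{\mathfrak g}$. Let $A\subset B\subset\Aut(\mathfrak g)$ be the Zariski closures of $\Ad(R)$ and $\Ad(G)$. Lemma \ref{lem:split} applies to $A$ because $R$ is solvable, and to $B$ by Lemma \ref{lem:isom}. Choose a maximal compact subgroup $K$ of $B$ containing $\Ad(L)$, and consider the homomorphism
$$\tau=\pi_K\circ\Ad:G\to K .$$
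Note that $\tau(l)=\Ad(l)$ for $l\in L$.

\medskip
\noindent\emph{Step 1. The group $\tau(R)$ preserves $\mathfrak r$, and there is a maximal compact subgroup $T'$ of $A_R$ such that $\tau(x)|_{\mathfrak r}=\theta_{T'}(x)$ for all $x\in R$.}

The semialgebraic set $AK$ contains $\Ad(G)=\Ad(R)\Ad(L)$, so it is Zariski dense in $B$. By (D) it has an interior point in $B$, and being an orbit of $A\times K$, it is open. It is also closed, as $K$ is compact. Since $B/K\cong B^+$ is connected, $B=AK$.

Consequently every conjugate of $K$ in $B$ is a conjugate by an element of $A$. By (A), then, some maximal compact subgroup $K_A$ of $A$ lies in $K$. As $A^+\subset B^+$, the decomposition $A=A^+\rtimes K_A$ is the restriction of $B=B^+\rtimes K$. So for $x\in R$ we have
$$\tau(x)\in K_A\qquad\text{and}\qquad \Ad(x)\tau(x)^{-1}\in A^+ .$$
The group $A$ preserves $\mathfrak r$, since $\Ad(R)$ does. Restriction to $\mathfrak r$ maps $A$ into $A_R$, the connected group $A^+$ into $A_R^+$, and $K_A$ into some maximal compact subgroup $T'$ of $A_R$. The claim follows from the uniqueness of the decomposition in $A_R=A_R^+\rtimes T'$.

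\medskip
\noindent\emph{Step 2. The group $\tau(G)$ preserves $\mathfrak l$.}

Since $G=QL$, it is enough to treat $\tau(Q)$. Its closure $Z$ is compact, connected and solvable, hence a torus. This torus is normalized by $\tau(L)=\Ad(L)$, and so it is centralized by the connected group $\Ad(L_0)$. Thus for $z\in Z$ and $X\in\mathfrak l$,
$$\ad(zX)=z\,(\ad X)\,z^{-1}=\ad X,$$
which says that $Y=zX-X$ is central in $\mathfrak g$. The center of $\mathfrak g$ is fixed pointwise by the Zariski closure of $\Ad(G_0)$, which has finite index in $B$ and so contains $Z$. Therefore $z^nX=X+nY$ for all $n$. This sequence is bounded, so $Y=0$.

\medskip
\noindent\emph{Step 3. The group $S_{T'}$ is the kernel of an extension of $\tau$.}

Let $K'$ be the stabilizer of $\mathfrak l$ in $K$. It is compact, and it contains $\tau(G)$ by Step 2. As the manifold $R$ is simply-connected, it is the quotient of the universal cover of $G_0$ by the \emph{connected} subgroup with Lie algebra $\mathfrak l$. Hence $K'$ acts smoothly on $R$, by diffeomorphisms $\hat k$ satisfying
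$$\hat k(e)=e,\qquad \hat k\circ\exp(X)\circ\hat k^{-1}=\exp(kX)\quad\text{for } X\in\mathfrak g .$$
Two diffeomorphisms which fix $e$ and conjugate a transitive group in the same way are equal. Applying this to the transitive groups $G_0$ and $R$, and using Step 1 for the latter, we get
\begin{equation}\label{eq:hats}
\widehat{\Ad(l)}=l\quad (l\in L),\qquad\qquad \widehat{\tau(x)}=\theta_{T'}(x)\quad(x\in R).
\end{equation}

The compact group $C'=\{\hat k\mid k\in K'\}$ normalizes $G_0$ and contains $L$. So $\Gamma=G_0C'=RC'$ is a group of diffeomorphisms containing $G$. Its action on $\mathfrak g$ by conjugation is the homomorphism $\Gamma\to B$, $x\circ\hat k\mapsto\Ad(x)k$. Composing with $\pi_K$ gives a homomorphism
$$\Gamma\to K',\qquad x\circ\hat k\mapsto\tau(x)k\qquad(x\in R,\ k\in K').$$
By \eqref{eq:hats}, its kernel is $\{x\circ\theta_{T'}(x)^{-1}\mid x\in R\}=S_{T'}$, and $k\mapsto\hat k$ is a section. Thus $\Gamma=S_{T'}\rtimes C'$. Since $C'$ fixes $e$ and normalizes $S_{T'}$, it lies in $\Aut(S_{T'})$. As $G\subset\Gamma$, the proof is complete. \qed

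\begin{remark}
If $R$ is completely solvable, then $\Ad_{\mathfrak r}(R)\subset A_R^+$, so $\theta_T$ is trivial and $S_T=R$ for every $T$. In this case $\phi$ is an automorphism of $R$, and Proposition \ref{prop:key} recovers the theorem of Gordon and Wilson \cite{GW88} that $R$ is normal in $\Isom(R,g)$.
\end{remark}

\end{document}
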